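\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\calclayout

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\intHom}{\underline{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
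\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\sq}{\square}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}

\begin{document}

\title[A short proof of fppf-descent]{A short proof of fppf-descent for condensed animated rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mikami's flat descent theorem for solid modules over discrete animated rings and animated affinoid algebras.
In both cases we refine the cover by a finite free map, which splits, and a cover that comes from a smooth $\Zbb$-algebra.
Descent for static rings is not assumed.
In the affinoid case, the bound on the index of descendability improves from $3$ to the optimal value $2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

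\section{Introduction}
The purpose of this paper is to simplify the proof of the main theorem of \cite{Mik23}.

\subsection{Fppf-descent}
Derived categories of modules satisfy faithfully flat descent, by the work of Lurie and Mathew \cite{SAG,Mat16}.
Their arguments do not apply directly to solid modules, since scalar extension along $A_\sq\to B_\sq$ involves a completion.
For static rings, solid fppf-descent was established by Mann \cite[Lemma 2.10.6]{Mann22} and by Mikami \cite{Mik22}, who also treated affinoid algebras.
Mann's result is phrased in terms of \emph{descendability} (Definition \ref{def:index}), a quantitative strengthening of descent.
Mikami then extended these results to animated rings in \cite{Mik23}.

Let $K$ be a complete non-archimedean field. We will prove the following.

\begin{theorem}\label{thm:intro}
Let $f\colon A\to B$ be one of the following:
\begin{enumerate}
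\item[(a)] a faithfully flat map of discrete animated rings with $\pi_0f$ finitely presented;
\item[(b)] a faithfully flat map of animated affinoid $K$-algebras such that $\pi_0f$ is the generic fiber of a faithfully flat map of admissible $\Ocal_K$-algebras;
\item[(c)] any faithfully flat map of animated affinoid $K$-algebras.
\end{enumerate}
Then $A_\sq\to B_\sq$ is descendable, of index $\leq 2$ in cases \textup{(a)} and \textup{(b)}.
In all three cases
$$\Dcal(A_\sq)\xrightarrow{\ \sim\ }\varprojlim_{[n]\in\Delta}\Dcal((B^{(n+1)/A})_\sq),$$
where $B^{n/A}$ is the $n$-th derived tensor power of $B$ over $(A,\Zbb)_\sq$.
\end{theorem}

This contains \cite[Theorem 5.14, Corollaries 5.15 and 5.16]{Mik23}, where the index in case (b) is bounded by $3$.

The only earlier proof that we know is the one in \cite{Mik23}.
It represents $-\otimes_{A_\sq}B_\sq$ as $R\intHom_A(N_{B/A},-)$ for a compact object $N_{B/A}$, bounds all tensor powers of this object uniformly, and studies their geometric realization.
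Each step is reduced to the static case in \cite{Mik22}.
For affinoid algebras, that case rests in turn on an approximation by ``small'' adic rings.

\subsection{The method}
The index is submultiplicative, and it can only increase when a cover is refined.
In cases (a) and (b) we refine $A_\sq\to B_\sq$ by a composite
$$A_\sq\longrightarrow A_\sq\otimes_{R_\sq}S_\sq\longrightarrow\Ccal,$$
where $R\to S$ is an \'etale cover of a \emph{smooth $\Zbb$-algebra}, and the second map is finite free on each component.
The second map splits, so it has index $\leq1$.
The first has index $\leq 2$, by a computation with countable $R$-modules.
The same computation for the blow-up of affine space at the origin handles rational covers, and this gives case (c).
Thus we never construct $N_{B/A}$ for the given map, and we need neither the boundedness results nor the static descent theorems.
They are replaced by two classical results of \cite{EGA}, recalled in Section \ref{sec:refine}.

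Several of the ideas are borrowed.
The refinement of flat covers by \'etale and finite flat ones goes back to Grothendieck.
It is used in \cite[Proposition 8.4.7]{Gai13} to prove fppf-descent for ind-coherent sheaves, a result attributed there to Lurie.
Lemma \ref{lem:index} is a version of the formal arguments of \cite[\S 3]{Mat16} and \cite[\S 2.6]{Mann22}.
Lemma \ref{lem:dual} is an easy case of the formula with $N_{B/A}$ from \cite{Mik22}, whose prototype is in \cite[Lecture VIII]{CM}.
The vanishing of $\Ext^2$ in Corollary \ref{cor:covers} is the argument behind \cite[Corollary 3.33]{Mat16}, on which the static proofs also build.
The use of formal flattening in case (c) follows \cite{Mik22,Mik23}.
Our contribution is the observation that the refinement lifts to formal and animated rings at no cost in the index, so that only smooth $\Zbb$-algebras have to be considered.

\subsection*{Outline of the paper}
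Section \ref{sec:prelim} lists the foundational facts we use and proves the formal properties of the index.
Section \ref{sec:smooth} treats covers of smooth $\Zbb$-algebras.
Section \ref{sec:refine} provides the refinement and the lemmas needed to lift it.
Section \ref{sec:main} proves the main theorem.

\subsection*{Convention}
\begin{itemize}
\item Rings are commutative. \emph{Static} means $0$-truncated, and \emph{discrete} refers to the condensed structure. Tensor products are derived.
\item An \emph{analytic ring} $\Acal$ means an analytic animated $\Zbb_\sq$-algebra. Its underlying condensed animated ring is $\ul\Acal$, and $\Dcal(\Acal)\subset\Dcal(\ul\Acal)$ consists of the \emph{$\Acal$-complete} modules.
\item As in \cite{Mik23}, condensed objects are light, and we use the foundations of \cite{CM,AG,And21,Mann22} in that setting; see \cite{RC26}.
\item We fix a pseudo-uniformizer $\pi\in\Ocal_K$. An $\Ocal_K$-algebra is \emph{admissible} if it is $\pi$-torsion-free and topologically finitely presented.
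\end{itemize}

\section{Preliminaries on analytic rings and descendability}\label{sec:prelim}

We first recall from \cite{Mik23} the objects in Theorem \ref{thm:intro}.
An \emph{animated affinoid $K$-algebra} is a condensed animated $K$-algebra $A$ that is a nuclear object of $\Dcal((K,\Zbb)_\sq)$ and whose $\pi_0$ is an affinoid $K$-algebra.
If $A$ is such an algebra, a discrete animated ring, or a complete adic ring, we write $A_\sq=(A,(\pi_0A)^\circ)_\sq$.
A module is $A_\sq$-complete when its cohomology modules are $(\pi_0A,(\pi_0A)^\circ)_\sq$-complete.
A map $A\to B$ of animated affinoid $K$-algebras is \emph{faithfully flat} if $\pi_0A\to\pi_0B$ is faithfully flat and
\begin{equation}\label{eq:flat}
B_\sq\otimes_{A_\sq}(\pi_0A)_\sq\simeq(\pi_0B)_\sq.
\end{equation}

We call a map $\Acal\to\Bcal$ \emph{induced} if every $\Acal$-complete $\ul\Bcal$-module is $\Bcal$-complete.
It is \emph{steady} if $M\otimes_\Acal\Bcal\to M\otimes_\Ccal(\Bcal\otimes_\Acal\Ccal)$ is an equivalence for all $\Acal\to\Ccal$ and $M\in\Dcal(\Ccal)$.
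The following facts are standard.

\begin{enumerate}
\item[(A1)]
Completeness can be tested on cohomology modules, and scalar extension is right $t$-exact.
The category $\Dcal(\Bcal\otimes_\Acal\Ccal)$ consists of the $\ul\Bcal\otimes_{\ul\Acal}\ul\Ccal$-modules that are both $\Bcal$-complete and $\Ccal$-complete \cite[Proposition 12.12]{AG}.
In particular, if $\Acal\to\Bcal$ is induced, then so is $\Ccal\to\Bcal\otimes_\Acal\Ccal$, and its target has underlying ring $\ul\Bcal\otimes_\Acal\Ccal$.

\item[(A2)]
Let $R\to S$ be a map of finitely generated $\Zbb$-algebras.
Then $P_R=\prod_\Nbb R$ is a compact generator of $\Dcal(R_\sq)$, and
$$P_R\otimes_{R_\sq}P_R\simeq P_R,\qquad P_R\otimes_{R_\sq}S_\sq\simeq P_S,\qquad R\intHom_R(P_R,R)\simeq\textstyle\bigoplus_\Nbb R;$$
see \cite[Lecture VIII]{CM} and \cite[\S 5]{RC26}.

\item[(A3)]
Let $D$ be a complete f-adic ring, possibly discrete, and let $D^+$ be the smallest ring of integral elements containing a given non-empty set $\Sigma\subset D^\circ$.
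A $D$-module is $(D,D^+)_\sq$-complete if and only if it is $\Zbb[a]_\sq$-complete for all $a\in\Sigma$ \cite[Proposition 3.32]{And21}.
If $D$ is a quotient of $K\langle x_1,\dots,x_n\rangle$ and $\Sigma$ contains the images of $\Ocal_K$ and of the $x_j$, then $D^+=D^\circ$ \cite[6.3.4, Proposition 1]{BGR}.

\item[(A4)]
Steady maps are stable under composition and base change, and a map between steady $\Acal$-algebras is steady \cite[Proposition 2.3.19]{Mann22}.
Maps $(A,A^+)_\sq\to(B,B^+)_\sq$ with $A,B$ discrete animated rings are steady \cite[Proposition 2.9.7]{Mann22}.
So are induced maps $\Acal\to\Bcal$ with $\ul\Bcal$ nuclear over $\Acal$ \cite[Proposition 13.14]{AG}.
\end{enumerate}

For discrete animated rings $A\to B$ and a discrete $A$-module $M$, we have $M\otimes_{A_\sq}B_\sq=M\otimes_AB$, since both sides preserve colimits in $M$.
By (A1), the equivalence \eqref{eq:flat} therefore holds for flat maps of discrete animated rings too.

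Let $\End(\Dcal(\Acal))$ be the stable $\infty$-category of $\Dcal(\Acal)$-enriched exact endofunctors of $\Dcal(\Acal)$ \cite[Definition 2.5.1]{Mann22}.
Fibers in it are computed objectwise, so composition is exact in each variable.
For $f\colon\Acal\to\Bcal$, scalar extension $f^*$ and restriction $f_*$ form a $\Dcal(\Acal)$-enriched adjunction.

\begin{definition}[{\cite[Definition 2.6.7]{Mann22}}]\label{def:index}
Put $\Kcal_f=\fib(\id\to f_*f^*)$.
Let $\ind(f)\leq\infty$ be the least $d$ for which $\Kcal_f^d\to\id$ is zero in $\End(\Dcal(\Acal))$.
The map $f$ is \emph{descendable of index $\leq d$} if it is steady and $\ind(f)\leq d<\infty$.
\end{definition}

Note that $\ind(f)$ is defined whether or not $f$ is steady.
We say that $E\in\End(\Dcal(\Acal))$ has \emph{$f$-level $\leq d$} if it is a retract of an object with a filtration by $d$ graded pieces of the form $f_*G$.
Here $G\colon\Dcal(\Acal)\to\Dcal(\Bcal)$ can be any $\Dcal(\Acal)$-enriched exact functor.

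\begin{lemma}\label{lem:index}
Let $f\colon\Acal\to\Bcal$ and $g\colon\Bcal\to\Ccal$ be maps of analytic rings.
\begin{enumerate}
\item $\ind(f)\leq d$ if and only if $\id$ has $f$-level $\leq d$.
\item $\ind(f)\leq\ind(gf)$.
\item If $\ind(f)\leq a$ and $\ind(g)\leq b$, then $\ind(gf)\leq ab$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\kappa^d_E\colon\Kcal_f^dE\to E$ be the natural map. Its vanishing passes to retracts of $E$.
For a fiber sequence $E'\to E\to E''$, we have
\begin{equation}\label{eq:ghost}
\kappa^a_{E'}=0\ \text{ and }\ \kappa^b_{E''}=0\quad\Longrightarrow\quad\kappa^{a+b}_E=0.
\end{equation}
Indeed, $\kappa_E^b$ lifts to some $u\colon\Kcal_f^bE\to E'$, and $u\circ\kappa^a_{\Kcal_f^bE}=\kappa^a_{E'}\circ\Kcal_f^au=0$.

(1) If $E=f_*G$, the counit gives a retraction of $E\to f_*f^*E$, so $\kappa^1_E=0$.
By \eqref{eq:ghost}, $\kappa^d_E=0$ whenever $E$ has $f$-level $\leq d$.
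Conversely, if $\kappa^d_{\id}=0$, then $\id$ is a retract of $\cofib(\Kcal_f^d\to\id)$.
This cofiber is filtered with graded pieces $\cofib(\Kcal_f^{i+1}\to\Kcal_f^i)=f_*f^*\Kcal_f^i$ for $0\leq i<d$.

(2) This follows from (1), as $(gf)_*G=f_*(g_*G)$.

(3) The identity of $\Dcal(\Bcal)$ has $g$-level $\leq b$.
Applying the exact functor $E\mapsto f_*EG$ shows that every $f_*G$ has $gf$-level $\leq b$.
Hence $\Kcal_{gf}^bf_*G\to f_*G$ is zero.
Since $\id$ has $f$-level $\leq a$, we conclude by \eqref{eq:ghost} for the map $gf$.
\end{proof}

Finally, if finitely many maps $\Acal_i\to\Bcal_i$ have index $\leq d$, then so does $\prod\Acal_i\to\prod\Bcal_i$, because everything is computed componentwise.

\section{Covers of smooth $\Zbb$-algebras}\label{sec:smooth}

In this section, $R$ is a smooth $\Zbb$-algebra and $S$ is a finitely generated $R$-algebra, not necessarily flat.
For a complex $X$ of discrete $R$-modules, put $X^\vee=R\intHom_R(X,R)\in\Dcal(R_\sq)$.

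\begin{lemma}\label{lem:dual}
For $M\in\Dcal(R_\sq)$, there is a natural equivalence of $S$-modules
$$M\otimes_{R_\sq}S_\sq\simeq R\intHom_R(S^\vee,M).$$
In particular, $-\otimes_{R_\sq}S_\sq$ preserves limits.
\end{lemma}
\begin{proof}
The rings $R$ and $S$ are countable, and $R$ has finite global dimension.
So $S$ has a finite resolution by direct summands of $\bigoplus_\Nbb R$.
By (A2), $S^\vee$ is compact and $S\simeq S^{\vee\vee}$.
Also by (A2), compact objects are stable under tensor products, so $G=R\intHom_R(S^\vee,-)$ preserves colimits.
Since $G(P_R)=\prod_\Nbb S^{\vee\vee}=P_S$, all values of $G$ are $S_\sq$-complete.
The map $M\to G(M)$ given by $S^\vee\to R$ therefore extends to $M\otimes_{R_\sq}S_\sq\to G(M)$.
This is an equivalence for the generator $P_R$, and hence for all $M$.
\end{proof}

The right-hand side is functorial in $S$ as an $R$-\emph{module}. This has the following consequence.

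\begin{proposition}\label{prop:retract}
Suppose that, in the derived category of $R$-modules, $R$ is a retract of a complex $Y=[X^0\to\dots\to X^{d-1}]$ whose terms are finitely generated $S$-algebras and whose differentials are $R$-linear.
Then for every $R_\sq\to\Acal$, the map $g\colon\Acal\to\Acal\otimes_{R_\sq}S_\sq$ has index $\leq d$.
\end{proposition}
\begin{proof}
The formula
$$\Phi(X)=R\intHom_\Acal(X^\vee\otimes_{R_\sq}\Acal,-)$$
defines an exact functor from the derived category of $R$-modules to $\End(\Dcal(\Acal))$, with $\Phi(R)=\id$.
Let $X$ be a finitely generated $S$-algebra.
Then $X^\vee$ is an $S$-module, so $\Phi(X)$ lifts to an enriched functor $G$ with values in $\ul\Acal\otimes_RS$-modules in $\Dcal(\Acal)$.
The $S$-module $G(M)=R\intHom_R(X^\vee,M)$ is $X_\sq$-complete by Lemma \ref{lem:dual}, and so it is $S_\sq$-complete.
By (A1), $G$ takes values in $\Dcal(\Acal\otimes_{R_\sq}S_\sq)$, that is, $\Phi(X)=g_*G$.
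Thus $\Phi(Y)$ and its retract $\id$ have $g$-level $\leq d$, and Lemma \ref{lem:index} (1) applies.
\end{proof}

\begin{corollary}\label{cor:covers}
Let $g\colon\Acal\to\Acal\otimes_{R_\sq}S_\sq$ be a base change of $R_\sq\to S_\sq$.
\begin{enumerate}
\item If $R\to S$ is faithfully flat, then $\ind(g)\leq2$.
\item If $R=\Zbb[y_1,\dots,y_n]$ and $S=\prod_{i=1}^nR[y_1/y_i,\dots,y_n/y_i]$ with $n\geq1$, then $\ind(g)\leq n$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Let $Y=[S\to S\otimes_RS]$, with differential $b\mapsto1\otimes b-b\otimes1$.
The module $Q=S/R$ is flat, so the quotient $Y'=[S\to S\otimes_RQ]$ of $Y$ has $H^0=R$ and $H^1=Q\otimes_RQ$.
A countably presented flat module is a sequential colimit of finite free modules \cite{Laz69}, so it has projective dimension $\leq1$.
Hence $\Ext^2_R(Q\otimes_RQ,R)=0$, and the composite $R\to Y\to Y'$ has a retraction.

(2) The factors of $S$ are the charts of the blow-up of $\Spec R$ along $(y_1,\dots,y_n)$, which is the total space of $\Ocal(-1)$ on $\Pbb^{n-1}_\Zbb$.
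The alternating \v{C}ech complex $Y$ of this open cover has $n$ terms, each a finitely generated $S$-algebra.
It computes $\bigoplus_{k\geq0}R\Gamma(\Pbb^{n-1}_\Zbb,\Ocal(k))=R$.
\end{proof}

\section{Finite free refinements}\label{sec:refine}

To treat the discrete and affinoid cases together, we use the following terminology.

\begin{definition}
A \emph{model ring} $D$ is of one of two kinds: a discrete static ring, with $\ol D=D$; or a $\pi$-torsion-free $\pi$-adically complete $\Ocal_K$-algebra, with $\ol D=D/\pi$.
An \emph{fppf model} is a map $A_0\to B_0$ of model rings of the same kind such that $\ol{A_0}\to\ol{B_0}$ is faithfully flat and finitely presented.
\end{definition}

We need two classical results.
Let $A\to B$ be a finitely presented map of static rings, and let $\mathfrak q\subset B$ be a prime over $\mathfrak p\subset A$.
\begin{enumerate}
\item[(E1)]
Suppose that $B$ is $A$-flat and that $t_1,\dots,t_d\in\mathfrak q$ form a regular sequence in $B_{\mathfrak q}/\mathfrak pB_{\mathfrak q}$.
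Then at all points of $V(t_1,\dots,t_d)$ near $\mathfrak q$, the sequence is regular and the quotient is $A$-flat \cite[11.3.8]{EGA}.
\item[(E2)]
Suppose that $\mathfrak q$ is isolated in its fiber.
Then there are an \'etale $A$-algebra $A'$ and a prime $\mathfrak p'$ over $\mathfrak p$ such that some direct factor of $B\otimes_AA'$ is finite over $A'$ and has non-zero fiber at $\mathfrak p'$ \cite[18.12.1]{EGA}.
\end{enumerate}

Put $U_d=\Zbb[s,t_1,\dots,t_d]$ and $V_d=U_d[1/s]/(t_1,\dots,t_d)$.
For a $U_d$-algebra $D$, the tensor product $D\otimes_{U_d}V_d$ is the Koszul complex of $t_1,\dots,t_d$ on $D[1/s]$.

\begin{lemma}\label{lem:slice}
Let $A_0\to B_0$ be an fppf model. There exist
\begin{itemize}
\item a smooth $\Zbb$-algebra $R=\Zbb[x_1,\dots,x_m]/(h)$ with $h\neq0$, and a map $R\to A_0$,
\item finitely many \'etale $R$-algebras $S_i$ whose product is faithfully flat over $R$,
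\item maps $U_{d_i}\to\ol{B_0}\otimes_RS_i$,
\end{itemize}
such that each $(\ol{B_0}\otimes_RS_i)\otimes_{U_{d_i}}V_{d_i}$ is a free $\ol{A_0}\otimes_RS_i$-module of finite positive rank.
\end{lemma}
\begin{proof}
Write $A=\ol{A_0}$ and $B=\ol{B_0}$, and let $\mathfrak p\subset A$ be a prime.
The fiber of $B$ at $\mathfrak p$ is non-zero and of finite type over a field.
Its Cohen--Macaulay locus is open and dense, so it contains a closed point $\mathfrak q$ of the fiber.
Choose $t_1,\dots,t_d\in B$ that form a system of parameters of $B_{\mathfrak q}/\mathfrak pB_{\mathfrak q}$, and hence a regular sequence there.
By (E1), for some $b\notin\mathfrak q$ their Koszul complex on $B[1/b]$ is a static flat $A$-algebra $D$.
The point $\mathfrak q$ is isolated in the fiber of $D$.
So (E2) gives $(A',\mathfrak p')$ and a direct factor $C$ of $D\otimes_AA'$ that is finite over $A'$, with non-zero fiber at $\mathfrak p'$.
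As $C$ is also flat and finitely presented, it becomes free of positive rank after shrinking $\Spec A'$ around $\mathfrak p'$.
Write the idempotent defining $C$ as the image of $b'/b^k$ with $b'\in B\otimes_AA'$, and put $s=bb'$.
Then $C=(B\otimes_AA')\otimes_{U_d}V_d$.
By quasi-compactness, finitely many of these \'etale algebras, say $A'_i$, cover $\Spec A$.

It remains to descend this \'etale cover.
Each $A'_i$ has a presentation over $A$ with as many equations as variables and with invertible Jacobian determinant \cite[Tag 00U9]{Stacks}.
Replace all coefficients of these equations by indeterminates, and invert the Jacobian determinants.
This gives a polynomial ring $P$ over $\Zbb$ and \'etale $P$-algebras $P_i$ with $A\otimes_PP_i=A_i'$.
Lift $P\to A$ to $A_0$.
The union of the images of the $\Spec P_i$ in $\Spec P$ is open; let $V(h_1,\dots,h_l)$ be its complement.
The $h_j$ generate the unit ideal of $A$, and hence that of $A_0$.
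So $P\to A_0$ extends to the smooth $P$-algebra
$$R=P[z_1,\dots,z_l]/(z_1h_1+\dots+z_lh_l-1),$$
and we take $S_i=R\otimes_PP_i$.
\end{proof}

The next lemma lifts such constructions from $\ol D$ to $D$.

\begin{lemma}\label{lem:complete}
Let $R$ be a smooth $\Zbb$-algebra, $S$ a finitely generated $R$-algebra, and $R\to D$ a map to a model ring.
If $\ol D\otimes_RS$ is static, then $D_\sq\otimes_{R_\sq}S_\sq=D'_\sq$ for a model ring $D'$ of the same kind with $\ol{D'}=\ol D\otimes_RS$.
\end{lemma}
\begin{proof}
Since $R_\sq\to S_\sq$ is steady, the underlying ring of the pushout is $D'=D\otimes_{R_\sq}S_\sq$.
In the discrete case this is $D\otimes_RS$.
In the $\pi$-adic case, Lemma \ref{lem:dual} gives $D'=R\varprojlim_n(D/\pi^n\otimes_RS)$.
The $n$-th term is the cofiber of $\pi^n$ on $D'$, and it is discrete and static, being an iterated extension of copies of $\ol D\otimes_RS$.
So $D'$ is a model ring with the stated reduction.
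The images of $D$ and $S$ generate a dense subring of $D'$, so (A1) and (A3) identify the analytic structure with that of $D'_\sq$.
\end{proof}

We now pass from static to animated rings.

\begin{definition}
An induced map $\Acal\to\Ccal$ of analytic rings is \emph{finite free} if $\ul\Ccal\simeq\ul\Acal^{\oplus r}$ as a module, for some $r\geq1$.
It is a \emph{thickening} if $\fib(\ul\Acal\to\ul\Ccal)$ lies in $\Dcal(\Acal)^{\leq-1}$.
\end{definition}

Both classes are stable under base change by (A1), and $\Acal\to\pi_0\Acal$ is a thickening.
A finite free map $g$ has index $\leq1$, because $\id$ is a retract of $g_*g^*=-\otimes_\Acal\ul\Ccal\simeq\id^{\oplus r}$.

\begin{lemma}\label{lem:lift}
Let $\Acal\to\Acal_1$ be a thickening.
\begin{enumerate}
\item Let $R$ be $\Zbb[x_1,\dots,x_m]$ or its quotient by one non-zero element $h$. Then every map $R_\sq\to\Acal_1$ lifts to $\Acal$.
\item A map $\Acal\to\Ccal$ is finite free if its base change $\Acal_1\to\Ccal_1$ is.
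\end{enumerate}
\end{lemma}
\begin{proof}
The source and target of a thickening have the same static modules, and the same complete static modules.

(1) The map of anima $\ul\Acal(*)\to\ul{\Acal_1}(*)$ has connected fibers.
So we can lift the images of the $x_j$, and then the given path from $h$ to $0$.
This yields a lift $R\to\ul\Acal$.
It is a map of analytic rings, as completeness is tested on static modules.

(2) Since $\Ccal\to\Ccal_1$ is also a thickening, testing on static modules shows that $\Acal\to\Ccal$ is induced.
Hence $\ul{\Ccal_1}=\ul\Ccal\otimes_\Acal\Acal_1$.
Lift a basis of $\ul{\Ccal_1}$ to a map $\ul\Acal^{\oplus r}\to\ul\Ccal$.
Its cofiber $M$ is connective, and $M\otimes_\Acal\Acal_1=0$.
Thus $M\simeq M\otimes_\Acal\fib(\ul\Acal\to\ul{\Acal_1})$.
By induction $M\in\Dcal(\Acal)^{\leq-n}$ for all $n$, so $M=0$.
\end{proof}

\section{Fppf-descent for animated rings and affinoid algebras}\label{sec:main}

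The bound on the index holds for arbitrary analytic rings, with no nuclearity assumption.

\begin{proposition}\label{prop:two}
Let $f\colon\Acal\to\Bcal$ be a map of analytic rings.
Suppose that $\pi_0\Acal\to\Bcal\otimes_\Acal\pi_0\Acal$ is a base change of $A_{0,\sq}\to B_{0,\sq}$ for an fppf model $A_0\to B_0$.
Then $\ind(f)\leq2$.
\end{proposition}
\begin{proof}
For an $\Acal$-algebra $\Xcal$, write $\Xcal_1=\Xcal\otimes_\Acal\pi_0\Acal$. The map $\Xcal\to\Xcal_1$ is a thickening.
Choose data as in Lemma \ref{lem:slice}.
By Lemma \ref{lem:lift} (1), the composite $R_\sq\to A_{0,\sq}\to\Acal_1$ lifts to $\Acal$.

Fix $i$, and abbreviate $U=U_{d_i}$ and $V=V_{d_i}$.
Apply $-\otimes_{R_\sq}S_{i,\sq}$ to $f$ and to its model. By Lemma \ref{lem:complete} we obtain maps
$$\Acal'\to\Bcal'\qquad\text{and}\qquad A'_{0,\sq}\to B'_{0,\sq},$$
where $A_0'$ and $B_0'$ are model rings, and $\Acal'_1\to\Bcal'_1$ is a base change of the second map.
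Lift $U\to\ol{B_0'}$ to $B_0'$, and then lift $U_\sq\to B'_{0,\sq}\to\Bcal'_1$ to $\Bcal'$ by Lemma \ref{lem:lift} (1).
Using Lemma \ref{lem:complete} again, put
$$\Ccal=\Bcal'\otimes_{U_\sq}V_\sq\qquad\text{and}\qquad C_{0,\sq}=B'_{0,\sq}\otimes_{U_\sq}V_\sq.$$
By construction, $\Acal'_1\to\Ccal_1$ is a base change of $A'_{0,\sq}\to C_{0,\sq}$, and $\ol{C_0}$ is free of finite positive rank over $\ol{A_0'}$.
A basis lifts to a basis of $C_0$ over $A_0'$, since in the $\pi$-adic case both rings are complete and $\pi$-torsion-free.
In particular $C_0$ is integral over $A'_0$, so $A'_{0,\sq}\to C_{0,\sq}$ is induced by (A3), and hence finite free.
By Lemma \ref{lem:lift} (2), $\Acal'\to\Ccal$ is finite free.

Now let $i$ vary, and write $\Ccal^{(i)}$ for $\Ccal$. In the composite
$$\Acal\longrightarrow\prod_i\Acal\otimes_{R_\sq}S_{i,\sq}\longrightarrow\prod_i\Ccal^{(i)},$$
the first map has index $\leq2$ by Corollary \ref{cor:covers} (1), and the second has index $\leq1$.
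The composite factors through $f$, so $\ind(f)\leq2$ by Lemma \ref{lem:index}.
\end{proof}

For case (c) we use the formal flattening theorem (\cite[Theorem 5.2]{BL93}; see also \cite[\S 9.4]{Bos14}).
\begin{enumerate}
\item[(F)]
Let $A_0\to B_0$ be a map of admissible $\Ocal_K$-algebras with flat generic fiber.
There is an open ideal $(g_1,\dots,g_n)\subset A_0$ such that the induced map between the admissible blow-ups of $B_0$ and $A_0$ along $(g_1,\dots,g_n)$ is flat.
\end{enumerate}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $A\to B$ be as in Theorem \ref{thm:intro}.
Then $A_\sq\to B_\sq$ is descendable, of index $\leq2$ in cases \textup{(a)} and \textup{(b)}.
\end{theorem}
\begin{proof}
We first check steadiness, in the same way as \cite{Mik23}. In case (a) it is part of (A4).
If $D$ is an animated affinoid $K$-algebra, then $(K,\Zbb)_\sq\to(D,\Zbb)_\sq$ is steady by nuclearity, and $(D,\Zbb)_\sq\to D_\sq$ is a base change of the steady map $(D(*),\Zbb)_\sq\to(D(*),(\pi_0D)^\circ)_\sq$.
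So $A_\sq\to B_\sq$ is a map between steady $(K,\Zbb)_\sq$-algebras, and it is steady by (A4).

\emph{Cases \textup{(a)} and \textup{(b)}.}
By \eqref{eq:flat} and Proposition \ref{prop:two}, it is enough to exhibit $(\pi_0A)_\sq\to(\pi_0B)_\sq$ as a base change of an fppf model.
In case (a), the model is $\pi_0A\to\pi_0B$.
In case (b), it is the given map $A_0\to B_0$ of admissible algebras.
Indeed, $D_{0,\sq}\to D_0[1/\pi]_\sq$ is induced for every admissible $D_0$ by (A3), so $B_{0,\sq}\otimes_{A_{0,\sq}}A_0[1/\pi]_\sq=B_0[1/\pi]_\sq$ by (A1).

\emph{Case \textup{(c)}.}
Choose any map $A_0\to B_0$ of admissible algebras with generic fiber $\pi_0A\to\pi_0B$, and take $g_1,\dots,g_n$ as in (F).
On the $i$-th charts of the blow-ups we get a flat map $A_{0,i}\to B_{0,i}$ of admissible algebras.
Its generic fiber is the map of rational localizations $(\pi_0A)\langle g/g_i\rangle\to(\pi_0B)\langle g/g_i\rangle$, which is surjective on classical points.
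Every closed point of $\Spec\ol{A_{0,i}}$ is the specialization of a classical point \cite[\S 8.3]{Bos14}, so it lies in the image of $\Spec\ol{B_{0,i}}$.
Hence $A_{0,i}\to B_{0,i}$ is an fppf model.

Let $R=\Zbb[y_1,\dots,y_n]$ and $S_i=R[u_j:j\neq i]/(y_iu_j-y_j)=R[y_1/y_i,\dots,y_n/y_i]$.
Choose $R_\sq\to A_\sq$ with $y_j\mapsto g_j$.
For $D=\pi_0A$ or $\pi_0B$, we have the usual description
\begin{equation}\label{eq:rational}
D_\sq\otimes_{R_\sq}S_{i,\sq}=D\langle g/g_i\rangle_\sq.
\end{equation}
To see this, recall that $D_\sq\otimes_{\Zbb_\sq}\Zbb[u]_\sq=D\langle u\rangle_\sq$ \cite[Lemma 4.7]{And21}.
So the left-hand side is the Koszul complex of $(g_iu_j-g_j)_{j\neq i}$ on $D\langle u\rangle$, with the induced structure, and by (A3) we only need it to be static.
The element $g_i$ is a unit modulo this sequence in $D[u]$, and the sequence is regular in $D[1/g_i][u]$.
Thus the Koszul complex on $D[u]$ is static.
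The same holds on the flat $D[u]$-algebra $D\langle u\rangle$, and it holds in the condensed sense by the open mapping theorem.

Put $\Acal_i=A_\sq\otimes_{R_\sq}S_{i,\sq}$ and $\Bcal_i=B_\sq\otimes_{R_\sq}S_{i,\sq}$.
By \eqref{eq:rational} and \eqref{eq:flat},
$$\pi_0\Acal_i=A_{0,i}[1/\pi]_\sq,\qquad \Bcal_i\otimes_{\Acal_i}\pi_0\Acal_i=(\pi_0B)_\sq\otimes_{R_\sq}S_{i,\sq}=B_{0,i}[1/\pi]_\sq.$$
As in case (b), Proposition \ref{prop:two} shows that $\Acal_i\to\Bcal_i$ has index $\leq2$.
By Corollary \ref{cor:covers} (2), $A_\sq\to\prod\Acal_i$ has index $\leq n$.
Since $A_\sq\to\prod\Bcal_i$ factors through $B_\sq$, Lemma \ref{lem:index} shows that $A_\sq\to B_\sq$ has index $\leq2n$.
\end{proof}

\begin{corollary}
Let $A\to B$ be as in Theorem \ref{thm:intro}. Then
$$\Dcal(A_\sq)\xrightarrow{\ \sim\ }\varprojlim_{[n]\in\Delta}\Dcal((B^{(n+1)/A})_\sq).$$
\end{corollary}
\begin{proof}
For any descendable map $\Acal\to\Bcal$, the category $\Dcal(\Acal)$ is the limit of the categories of complete modules over the \v{C}ech nerve; this is the formal result \cite[Proposition 2.6.3]{Mann22}.
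It remains to identify the terms.
By (A1), the complete modules over the $n$-th tensor power of $B_\sq$ over $A_\sq$ are the $B^{n/A}$-modules that are $B_\sq$-complete through each factor.

In case (a), the ring $\pi_0B^{n/A}$ is generated by the $n$ images of $\pi_0B$.
In the affinoid cases, it is the classical completed tensor power of $\pi_0B$ over $\pi_0A$.
This follows by writing $\pi_0B$ as a quotient of $(\pi_0A)\langle x\rangle$, since $D\otimes_{(K,\Zbb)_\sq}K\langle x\rangle=D\langle x\rangle$ for affinoid $D$ (solid and completed tensor products agree here, by \cite[Proposition 2.12.10]{Mann22}).
In particular, it is a quotient of a Tate algebra whose variables map into the $n$ images of $(\pi_0B)^\circ$.
In every case, (A3) shows that the modules above are exactly the $(B^{n/A})_\sq$-complete ones.
\end{proof}

\begin{remark}
The bound $2$ is optimal in cases (a) and (b).
If the index is $\leq1$, then $A\to B$ has an $A$-linear retraction.
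For the covers
$$\Zbb\to\Zbb[1/2]\times\Zbb[1/3],\qquad K\langle x\rangle\to K\langle x,1/x\rangle\times K\langle x,1/(x-1)\rangle,$$
every $A$-linear map $B\to A$ is zero, by Krull's intersection theorem.
\end{remark}

\begin{thebibliography}{Mann22}

\bibitem[AG]{AG}
P.~Scholze, \emph{Lectures on Analytic Geometry} (joint work with D.~Clausen), arXiv:2605.03655.

\bibitem[And21]{And21}
G.~Andreychev, \emph{Pseudocoherent and perfect complexes and vector bundles on analytic adic spaces}, arXiv:2105.12591.

\bibitem[BGR]{BGR}
S.~Bosch, U.~G\"untzer and R.~Remmert, \emph{Non-Archimedean Analysis}, Grundlehren Math. Wiss. 261, Springer, 1984.

\bibitem[BL93]{BL93}
S.~Bosch and W.~L\"utkebohmert, \emph{Formal and rigid geometry. II. Flattening techniques}, Math. Ann. \textbf{296} (1993), 403--429.

\bibitem[Bos14]{Bos14}
S.~Bosch, \emph{Lectures on Formal and Rigid Geometry}, Lecture Notes in Math. 2105, Springer, 2014.

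\bibitem[CM]{CM}
P.~Scholze, \emph{Lectures on Condensed Mathematics} (joint work with D.~Clausen), arXiv:2605.03658.

\bibitem[EGA]{EGA}
A.~Grothendieck and J.~Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV}, parts 3 and 4, Publ. Math. IH\'ES \textbf{28} (1966) and \textbf{32} (1967).

\bibitem[Gai13]{Gai13}
D.~Gaitsgory, \emph{Ind-coherent sheaves}, Mosc. Math. J. \textbf{13} (2013), 399--528; arXiv:1105.4857.

\bibitem[Laz69]{Laz69}
D.~Lazard, \emph{Autour de la platitude}, Bull. Soc. Math. France \textbf{97} (1969), 81--128.

\bibitem[Mann22]{Mann22}
L.~Mann, \emph{A $p$-adic 6-functor formalism in rigid-analytic geometry}, arXiv:2206.02022.

\bibitem[Mat16]{Mat16}
A.~Mathew, \emph{The Galois group of a stable homotopy theory}, Adv. Math. \textbf{291} (2016), 403--541.

\bibitem[Mik22]{Mik22}
Y.~Mikami, \emph{Faithfully flat descent of quasi-coherent complexes on rigid analytic varieties via condensed mathematics}, arXiv:2206.14795.

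\bibitem[Mik23]{Mik23}
Y.~Mikami, \emph{Fppf-descent for condensed animated rings}, arXiv:2311.13408.

\bibitem[RC26]{RC26}
J.~E.~Rodr\'iguez Camargo, \emph{Notes on solid geometry}, arXiv:2603.03012.

\bibitem[SAG]{SAG}
J.~Lurie, \emph{Spectral Algebraic Geometry}, 2018.

\bibitem[Stacks]{Stacks}
The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
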